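\documentclass{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Exact control of high-dimensional spatial entanglement through a thick scattering medium by shaping the pump of a planar waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that one spatial light modulator (SLM) can restore or tailor an $N$-dimensional entangled biphoton state through any medium with an invertible $N\times N$ transmission matrix, for every $N$ and without adding loss to either photon. The SLM shapes a pump that illuminates a uniform nonlinear planar waveguide from above. Each plane wave of the pump then fixes the directions of both guided photons, so the matrix displayed on the SLM becomes the biphoton wave function. For a lossless medium and narrowband photons, the fidelity and the heralding efficiency are both equal to one. Their product is at most $1/N$, on average over fully mixing media, when one mask acts on one of the photons or on the pump of a thin crystal. We prove that the number of controls is minimal and that the pump size has the optimal order in $N$, and we bound the error due to a finite bandwidth.
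\end{abstract}
\maketitle

\section{Introduction}

Spatial entanglement offers thousands of modes per photon for communication and imaging, but the channels able to carry so many modes also mix them. A correction of this mixing is judged by two quantities: the fidelity $F$ of the delivered state, and the heralding efficiency $\eta$, which is the probability that a delivered photon comes with its twin. Keeping both high at a large dimension $N$ is difficult when the medium couples every mode to all the others.

For a thin medium, one spatial light modulator (SLM) imaged on the scatterer is sufficient \cite{defienne}. Devaux \emph{et al.} recovered in this way the momentum correlations of a source of dimension 8000 behind a ground glass, with 5\% of the photons detected in pairs against 23\% without the diffuser \cite{devaux}. Courme \emph{et al.} certified 17-dimensional entanglement after correction with one SLM \cite{courme}. For a thick medium, two routes have been followed. With a single SLM, the coincidences between one pair of output modes can be enhanced \cite{beacon,bounds}, or the state can be analysed one pair of modes at a time \cite{valencia}. However, the whole correlation peak is hardly recovered: Trouyet \emph{et al.} recently calculated an enhancement of 1.7 from the measured matrix of a thick sample \cite{trouyet}. The second route cascades masks. Goel \emph{et al.} reached seven dimensions with two SLMs and a multimode fibre, with a success probability of 0.18 in dimension five \cite{goel}. Numerical designs of high efficiency use a number of masks proportional to $N$ \cite{goel,sureka}, and an exact construction uses $2N+5$ \cite{girouard}. The photon must cross all of them.

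Lib \emph{et al.} moved the SLM to the pump, where its loss does not affect the pairs \cite{lib}. In a thin crystal, the pump controls only the sum of the two transverse momenta, which limits the accessible states \cite{boucher}. More states can be reached by combining many sources \cite{krenn} or by structuring the nonlinearity. In the closest such proposal, Titchener \emph{et al.} span an $M$-dimensional space of biphoton states with $M$ coupled waveguides, each poled with about $M(M+1)/2$ designed segments, and give a design for two qubits \cite{titchener}. Two photons of dimension $N$ would require $M=N^2$.

Here we show that a uniform planar waveguide pumped from above generates every $N\times N$ biphoton state, and can therefore compensate a thick medium exactly with one SLM and no modulator in the path of the photons. Pumping a waveguide from above is an established way to produce counter-propagating pairs \cite{derossi,booth,lanco}. Walton \emph{et al.} proposed using the spectrum and the spatial profile of such a pump to control the two frequencies of a pair \cite{walton} (see also \cite{perina}). Our scheme is a spatial counterpart of that idea. It rests on two properties proved below: the sum of two guided wave vectors determines both of them, and a gap in the mode spectrum of the film prevents a collected photon from having its twin in an uncollected mode. The work is analytical, and no experiment or simulation is reported.

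\section{Theory}

In the proposed setup, a continuous pump of frequency $2\omega_0$ and fixed polarization crosses a fixed mask and an SLM. An objective, which has the SLM in its focal plane, sends it obliquely from the air onto a $\chi^{(2)}$ film. Each point of the SLM thus corresponds to one wave vector $\bq$ in the plane of the film. We denote by $P(\bq)$ the angular spectrum of the pump. The SLM sets one complex amplitude per macropixel, for instance by the interference of two phase pixels. The photons created by spontaneous parametric down conversion (SPDC) are guided to the edges of the film and filtered to $|\omega-\omega_0|\le\Omega_m$. Fixed optics then couples the signal into the medium.

We make the usual assumptions of low gain and of a nonlinear medium wider than the pump. The film is lossless and uniform, and its linear properties are isotropic in its plane. Its fundamental mode has wave number $k(\omega)$, and $k=k(\omega_0)$. Near $\omega_0$, all its other modes, guided or radiative and of either polarization, have an in-plane wave number at most $k'<k$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function or the Frobenius norm of a matrix, and the superscript $t$ denotes transposition.

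To first order, the amplitude for creating a pair in two modes is the overlap integral of $\chi^{(2)}$, the pump and the two conjugate mode fields. For modes with in-plane wave vectors $\mathbf{k}_1$ and $\mathbf{k}_2$, the integral over the plane gives the factor $P(\mathbf{k}_1+\mathbf{k}_2)$. Let $\bu_\alpha=(\cos\alpha,\sin\alpha)$. For two photons of the fundamental mode, with frequencies $\omega_0\pm\Omega$ and directions $\alpha$ and $\beta$, the amplitude is therefore
\begin{equation}
\psi_\Omega(\alpha,\beta)=\mu_\Omega(\alpha,\beta)\,P\big(\bQ_\Omega(\alpha,\beta)\big),\qquad
\bQ_\Omega=k(\omega_0+\Omega)\,\bu_\alpha+k(\omega_0-\Omega)\,\bu_\beta .
\label{amp}
\end{equation}
The smooth function $\mu_\Omega$ is the remaining overlap integral across the thickness of the film, including the mode normalizations. It does not depend on $P$. No paraxial approximation is made.

The signal and the idler are collected in two closed arcs of directions, $\cA$ and $\cB$, each of length $\Delta$. On $\cA\times\cB$ the opening angle $\gamma=\beta-\alpha$ ranges from $\gamma_1\ge\pi/2$ to $\gamma_2=\gamma_1+2\Delta<\pi$. We require
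\begin{equation}
k\cos\frac{\gamma_1}{2}<\frac{\omega_0}{c},\qquad
k'<k\,(1-\Delta\sin\gamma_1),\qquad
\mu_0\neq0\ \text{ on }\cA\times\cB .
\label{cond}
\end{equation}
The first condition means that the required pump waves propagate in air, and it holds for $\gamma_1$ close enough to $\pi$. If $\mu_0$ is nonzero for one pair of directions in this range, the other two conditions hold on sufficiently short arcs around that pair. For example, with TE photons and a $p$-polarized pump in a $c$-cut AlN film, $\mu_0$ is $d_{31}\cos\gamma$ times an overlap that depends only on $\gamma$, and it suffices to avoid the zeros of this overlap. None of the conditions involves $N$.

We first calculate the state without the scattering medium, in the narrowband limit $\Omega=0$. In this case
\begin{equation}
\bQ_0(\alpha,\beta)=2k\cos\frac{\gamma}{2}\;\bu_{(\alpha+\beta)/2}.
\label{map}
\end{equation}
The length of this vector fixes $\beta-\alpha$ and its direction fixes $\alpha+\beta$. Hence a vector $\bq$ with $0<|\bq|<2k$ is the sum of two vectors of length $k$ in only one way, up to their order. In particular, $\bQ_0$ maps $\cA\times\cB$ one to one onto a region $\mathcal{Q}$ of the SLM, with Jacobian $k^2\sin\gamma>0$. We illuminate only this region.

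Consider now any emitted pair that contains a photon of the fundamental mode with direction $\beta\in\cB$. The pair comes from a pump component $\bQ_0(\alpha',\beta')$, with $\alpha'\in\cA$ and $\beta'\in\cB$. Whatever the mode of the twin, its in-plane wave vector is $\mathbf{K}=k(\bu_{\alpha'}+\bu_{\beta'}-\bu_\beta)$. The angles $\beta'-\alpha'$ and $\beta-\alpha'$ both lie in $[\gamma_1,\gamma_2]$, where $\sin\gamma\le\sin\gamma_1$, and they differ by at most $\Delta$. Thus
\begin{equation}
|\mathbf{K}|\ge\mathbf{K}\cdot\bu_{\alpha'}
=k\big[1+\cos(\beta'-\alpha')-\cos(\beta-\alpha')\big]
\ge k\,(1-\Delta\sin\gamma_1)>k' .
\label{gap}
\end{equation}
The twin can be neither radiated nor guided in another mode. It belongs to the fundamental mode, so $|\mathbf{K}|=k$. Since the decomposition of $\bq$ is unique and the arcs are disjoint, $\beta=\beta'$ and $\mathbf{K}=k\bu_{\alpha'}$. The same argument applies with the arcs exchanged. \emph{Every photon collected in one arc therefore has its twin in the other arc.} The film also emits other pairs, for example into free space, but neither of their photons is collected.

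To define $N$ modes per photon, we divide $\cA$ into $N$ equal intervals starting at the angles $\alpha_m$. We choose a width $\delta\le\Delta/N$ and set
\begin{equation}
f_m(\alpha)=\sqrt{\frac{2}{\delta}}\,\sin\frac{\pi(\alpha-\alpha_m)}{\delta}
\quad\text{for }\alpha_m\le\alpha\le\alpha_m+\delta,
\label{modes}
\end{equation}
with $f_m=0$ elsewhere. The modes $g_n(\beta)$ are defined likewise on $\cB$. Both families are orthonormal. For any complex $N\times N$ matrix $X$ with $\|X\|=1$, we define the pump on $\mathcal{Q}$, up to its overall strength, by
\begin{equation}
P\big(\bQ_0(\alpha,\beta)\big)=\sum_{m,n=1}^{N}X_{mn}\,\frac{f_m(\alpha)\,g_n(\beta)}{\mu_0(\alpha,\beta)} .
\label{pump}
\end{equation}
Because $\bQ_0$ is one to one, this definition is consistent and the $N^2$ terms occupy $N^2$ non-overlapping cells of the SLM. The profiles $f_mg_n/\mu_0$ are imposed once by the fixed mask, and the SLM multiplies the cell $(m,n)$ by $X_{mn}$. If $\delta$ is a fixed fraction, smaller than one, of $\Delta/N$, the illuminated cells are separated by distances of order $k/N$. They can then be addressed independently with $O(N^2)$ ordinary square pixels.

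Substituting Eq.~(\ref{pump}) into Eq.~(\ref{amp}) gives $\psi_0=\sum_{m,n}X_{mn}f_mg_n$. Together with Eq.~(\ref{gap}), this shows that all the collected light is in the state
\begin{equation}
|\Psi\rangle=\sum_{m,n=1}^{N}X_{mn}\,|m\rangle_s|n\rangle_i .
\label{state}
\end{equation}
\emph{The matrix displayed on the SLM is the biphoton wave function}, and no projection onto the $N$ modes is needed to obtain it.

We now insert the medium in the signal channel. Let $T$ be the transmission matrix (TM) from the modes $f_m$ to $N$ output modes. It includes the fixed coupling optics and can be measured with a laser by phase-shifting interferometry \cite{popoff,devaux}, with an external reference to fix the output phases. The output amplitude is $Z=TX$. Let $Y$, with $\|Y\|=1$, be the matrix of the target state. Let $S_s$ and $S_i$ be the single-photon rates in the $N$ output modes of each channel, in the units where the coincidence rate is $\|Z\|^2$. We define
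\begin{equation}
F=\frac{|\Tr Y^\dagger Z|^2}{\|Z\|^2},\qquad
\eta=\frac{\|Z\|^2}{\max(S_s,S_i)},
\label{merit}
\end{equation}
so that $\eta$ is the smaller of the two heralding efficiencies. Equation~(\ref{state}) gives $S_i=1$ and $S_s=\|TX\|^2\le1$. Our main result follows. \emph{For every $N$, every invertible $T$ and every target $Y$,}
\begin{equation}
X=\frac{T^{-1}Y}{\|T^{-1}Y\|}
\qquad\text{\emph{gives}}\qquad
F=1,\quad \eta=\frac{1}{\|T^{-1}Y\|^2}.
\label{main}
\end{equation}
For a lossless medium, $T$ is unitary and $F=\eta=1$. For a lossy medium, no source feeding the same $N$ inputs does better at $F=1$. Indeed, its coincidence amplitude must be proportional to $T^{-1}Y$, and any unpaired photon can only increase the denominator of $\eta$.

The choice $Y=I/\sqrt N$ restores a maximally entangled state of dimension $N$. The choice $Y_{mn}=\sqrt{p_{m+n}/N}$, with indices added cyclically on the detection grid, makes the sum-coordinate correlation pattern equal to any probability distribution $p$. This covers shifted and double peaks like those of \cite{devaux}, now behind a thick medium and without background.

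The method extends to the case where both photons are scattered. If the idler crosses a second invertible medium $T'$, we display $X\propto T^{-1}Y(T'^{-1})^t$. If two indistinguishable photons must share one medium, $Y$ is symmetric, and so is $X\propto T^{-1}Y(T^{-1})^t$. We then superpose the modes $f_m$ and $g_m$ on a balanced beam splitter. Denoting its output creation operators by $o^\dagger_{\pm,m}$, the state becomes
\begin{equation}
\frac12\sum_{m,n}X_{mn}\,(o^\dagger_{+,m}+o^\dagger_{-,m})(o^\dagger_{+,n}-o^\dagger_{-,n})|0\rangle
=\frac12\sum_{m,n}X_{mn}\,(o^\dagger_{+,m}o^\dagger_{+,n}-o^\dagger_{-,m}o^\dagger_{-,n})|0\rangle .
\end{equation}
The cross terms cancel because $X$ is symmetric, as in Hong--Ou--Mandel interference \cite{hom}. Either port thus supplies the required input state with no unpaired photon.

The result tolerates errors and limited modulation. From here on, only the signal is scattered, $T$ is unitary and the target is maximally entangled, which means that $\sqrt N\,Y$ is unitary. For a unit vector $\phi$ and a nonzero vector $\phi'$,
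\begin{equation}
1-\frac{|\langle\phi,\phi'\rangle|^2}{\|\phi'\|^2}=\min_{z\in\mathbb{C}}\|\phi-z\phi'\|^2\le\|\phi-\phi'\|^2 .
\label{dist}
\end{equation}
If the SLM displays $T^\dagger Y+E$, because of its own errors or of an imperfect TM, we therefore have $F\ge1-\|E\|^2$, and still $\eta=1$. A relative error of 10\% on every macropixel costs at most 1\% of fidelity, whatever $N$.

With a phase-only SLM, we take $X_{mn}=e^{i\arg U_{mn}}/N$, where $U=\sqrt N\,T^\dagger Y$. This gives $\eta=1$ and $F=(\sum_{m,n}|U_{mn}|)^2/N^3$. We model a fully mixing medium by a TM distributed uniformly (Haar measure) on the unitary group, and denote the average by an overline. Then $U$ is also uniform, and $\overline{|U_{mn}|}=\Gamma(3/2)\Gamma(N)/\Gamma(N+1/2)$. Jensen's inequality and $\Gamma(N+1/2)^2\le\Gamma(N)\Gamma(N+1)$ give
\begin{equation}
\overline{\eta F}\ge N\Big(\overline{|U_{11}|}\Big)^2\ge\frac{\pi}{4}.
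\label{phase}
\end{equation}
The factor $\pi/4$ known for focusing onto one mode \cite{vellekoop} applies here to the whole $N$-dimensional state.

We compare these values with the layouts in which one mask acts on one photon or on the pump of a thin crystal. Their loss of efficiency with $N$ has been observed before \cite{goel,trouyet}, and the following bound makes it precise. We allow any number of pixels and any passive optics independent of $T$. The mask multiplies the modes $j$ of some fixed basis by coefficients $c_j$, which are optimized for each medium. We claim that
\begin{equation}
\overline{\sup_{c}\,\eta F}\le\frac1N .
\label{nogo}
\end{equation}
The proof uses the identity $\overline{|x^tTy|^2}=|x|^2|y|^2/N$ for fixed vectors $x$ and $y$. A hat denotes a normalized vector, and vanishing terms are omitted.

Suppose first that the mask acts on the signal of a fixed source before the medium, with $|c_j|\le1$. Then $Z=\sum_jc_jTa_jb_j^t$. Here $b_j$ is the idler amplitude that accompanies the signal mode $j$, and the $a_j$ are the columns of the passive map from the mask to the $N$ inputs of the medium. Passivity gives $\sum_j|a_j|^2\le N$, and the orthogonality of the modes $j$ gives $S_i\ge\sum_j|c_j|^2|b_j|^2$. The same three relations hold for a thin crystal with an arbitrary pump, where both photons are born in the same transverse cell $j$ with amplitude $c_j$. They remain true if masks imaged on this crystal are added, as in \cite{devaux}. By the Cauchy--Schwarz inequality,
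\begin{equation}
\eta F\le\frac{1}{S_i}\Big|\sum_jc_j\,b_j^tY^\dagger Ta_j\Big|^2
\le\sum_j\big|\hat b_j^tY^\dagger Ta_j\big|^2 .
\end{equation}
The last sum does not depend on the mask. Since $|\hat b_j^tY^\dagger|^2=1/N$, its average is $\sum_j|a_j|^2/N^2\le1/N$. If the mask acts on the idler, $Z$ has the same form, with $\sum_j|b_j|^2\le N$ and $S_s\ge\sum_j|c_j|^2|a_j|^2$. The same calculation applies with $a_j$ normalized instead of $b_j$.

Finally, if the mask follows the medium, then $Z=A\,\mathrm{diag}(c_j)\,BTX_0$. Here $X_0$ is the fixed input state, $S_i\ge\|X_0\|^2$, and $A$ and $B$ are passive. Let $a_j$ be the columns of $A$ and $b_j^t$ the rows of $B$. Since $\sum_j|c_j|^2|b_j|^2\le N$, we obtain
\begin{equation}
\eta F\le\frac{N}{\|X_0\|^2}\sum_j\big|\hat b_j^tTX_0Y^\dagger a_j\big|^2 .
\end{equation}
The average of this bound is $\|X_0Y^\dagger A\|^2/\|X_0\|^2\le1/N$, which completes the proof of Eq.~(\ref{nogo}). The planar source thus improves $\overline{\eta F}$ over all these layouts by a factor of at least $N$, or $\pi N/4$ with phase-only modulation. At $N=8000$, the latter factor exceeds 6000.

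We next determine the resources required, starting with the number of controls. Suppose that the emitted state depends linearly on $M$ complex amplitudes. It then lies in a space with an orthonormal basis of at most $M$ matrices $V_j$, and $F\le\sum_j|\Tr Y^\dagger TV_j|^2$. Each term has average $\|V_jY^\dagger\|^2/N=1/N^2$, so $\overline F\le M/N^2$. The $N^2$ amplitudes of Eq.~(\ref{pump}) are therefore the minimum for exact restoration.

To bound the size and the bandwidth, we fix a small closed neighbourhood $\mathcal{D}$ of $\cA\times\cB$ on which $0<\gamma<\pi$ and $\mu_0\ne0$. The last inequality in Eq.~(\ref{gap}) is strict. Moreover, for $\bq\in\mathcal{Q}$ the triangle with sides $|\bq|$ and $k(\omega_0\pm\Omega)$ is nondegenerate at $\Omega=0$, so its angles vary continuously with $\Omega$, uniformly in $\bq$. Hence there is an $\Omega_0>0$, independent of $N$ and $X$, such that for $|\Omega|\le\Omega_0$ every pair with a collected photon has both photons in the fundamental mode, with $(\alpha,\beta)\in\mathcal{D}$. We take $\Omega_0$ small enough that $\mu_\Omega\ne0$ on $\mathcal{D}$. A triangle of given base, sides and orientation is unique, so $\bQ_\Omega$ is one to one on $\mathcal{D}$. Its Jacobian is $J_\Omega=k(\omega_0+\Omega)k(\omega_0-\Omega)\sin\gamma$.

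Over this range of angles and frequencies, let $w_-$ and $w_+$ be the minimum and the maximum of $|\mu_\Omega|/\sqrt{J_\Omega}$, and let $v$ be the smallest group velocity. We define
\begin{equation}
\kappa=\frac{w_+}{w_-},\qquad
\ell=\max\frac{|\nabla\mu_0|}{|\mu_0|},\qquad
\tau=\max\frac{|\partial_\Omega\mu_\Omega|}{|\mu_\Omega|}.
\end{equation}
These constants depend only on the film and the arcs. The change of variables $\bq=\bQ_0(\alpha,\beta)$ gives
\begin{equation}
w_-\|P\|\le\|\psi_0\|\le w_+\|P\| .
\label{bright}
\end{equation}
The pair rate per unit bandwidth and per unit pump power on the film thus stays between two positive constants that depend neither on $N$ nor on $X$.

By Parseval's identity, the root-mean-square radius of the pump on the film is $R=\|\nabla P\|/\|P\|$. The Gram matrix of $\partial_\alpha\bQ_0$ and $\partial_\beta\bQ_0$ has eigenvalues $k^2(1\pm\cos\gamma)$. On $\cA\times\cB$ the smaller one is $|\bQ_0|^2/2\ge q_{\min}^2/2$, with $q_{\min}=2k\cos(\gamma_2/2)$. The chain rule then gives $|\nabla P|\le\sqrt2\,|\nabla(\psi_0/\mu_0)|/q_{\min}$, where the second gradient is taken in $(\alpha,\beta)$. After integration,
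\begin{equation}
\|\nabla P\|\le\frac{\sqrt2}{q_{\min}w_-}\big(\|\nabla\psi_0\|+\ell\,\|\psi_0\|\big).
\end{equation}
The derivatives of the modes (\ref{modes}) do not overlap and have norm $\pi/\delta$, so $\|\nabla\psi_0\|=\sqrt2\,(\pi/\delta)\|\psi_0\|$. With Eq.~(\ref{bright}), we find for every $X$
\begin{equation}
R\le\frac{\kappa}{q_{\min}}\Big(\frac{2\pi}{\delta}+\sqrt2\,\ell\Big),
\label{size}
\end{equation}
which is linear in $N$ when $\delta$ is proportional to $\Delta/N$.

This order cannot be improved. The Li--Yau inequality \cite{liyau} states that $M$ orthonormal functions vanishing outside a disc of area $\mathcal{S}$ satisfy $\sum_j\|\nabla P_j\|^2\ge2\pi M^2/\mathcal{S}$. Pumps incident from air have $|\bq|\le k_p=2\omega_0/c$, so $\mathcal{S}=\pi k_p^2$. Any $N^2$-dimensional space of such pumps therefore contains one with $R\ge\sqrt2\,N/k_p$.

It remains to treat a finite bandwidth $\Omega_m\le\Omega_0$, over which the TM is assumed constant. We differentiate Eq.~(\ref{amp}) with respect to $\Omega$, use $|\partial_\Omega\bQ_\Omega|\le2/v$, and change variables to $\bq=\bQ_\Omega(\alpha,\beta)$. With norms taken on $\mathcal{D}$ and $\|\psi_0\|=1$, this gives
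\begin{equation}
\|\partial_\Omega\psi_\Omega\|\le w_+\Big(\tau\|P\|+\frac{2}{v}\|\nabla P\|\Big)\le\kappa\Big(\tau+\frac{2R}{v}\Big).
\end{equation}
Hence $\|\psi_\Omega-\psi_0\|\le\kappa|\Omega|(\tau+2R/v)$. Behind the unitary medium, the rate of pairs in the target state is $\int|\langle\psi_0,\psi_\Omega\rangle|^2d\Omega$. Each single-photon rate is at most $\int\|\psi_\Omega\|^2d\Omega$. Both integrals run over $|\Omega|\le\Omega_m$, because energy conservation makes the two photons pass or miss the filters together. Applying Eq.~(\ref{dist}) at each frequency, we obtain
\begin{equation}
\eta F\ge1-\kappa^2\Omega_m^2\Big(\tau+\frac{2R}{v}\Big)^2 .
\label{band}
\end{equation}
It is thus sufficient that the coherence time of the photons be long compared with their transit time across the pumped region.

For orders of magnitude, we take the wavelengths of \cite{devaux}, 355 and 710\,nm. We assume a film with effective index 1.8 and group index 2.2, whose other modes have effective indices below 1.48. The values $\gamma_1=124^\circ$ and $\Delta=12^\circ$ satisfy the first two conditions (\ref{cond}), with angles of incidence of the pump between about $30^\circ$ and $58^\circ$. For $\delta=\Delta/N$, and to leading order in $N$, Eq.~(\ref{size}) gives $R\lesssim\kappa N\times3.4\,\mu$m. Equation~(\ref{band}) then ensures $\eta F\ge0.99$ for a full filter width of about $600\,\mathrm{GHz}/(\kappa^2N)$. Apart from the factors of $\kappa$, $N=100$ corresponds to $10^4$ macropixels, a radius of 0.34\,mm and a bandwidth of 6\,GHz. The same figures for $N=8000$ are $6.4\times10^7$ macropixels, 27\,mm and 80\,MHz, which would be very demanding.

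\section{Conclusion}

We have shown that a uniform planar waveguide converts a matrix displayed in the far field of its pump into the wave function of a photon pair, with no unpaired photon in the collected modes. One SLM then restores or tailors entanglement of any dimension through any medium with an invertible TM, and the only remaining loss is that of the channel. For a lossless, fully mixing medium, the product of fidelity and heralding efficiency rises from at most $1/N$ on average, for the single-mask layouts considered above, to one.

The cost is a guaranteed bandwidth, and hence a pair rate at fixed pump power, that decreases as $1/N$. It can be offset with pump power, whereas a loss of heralding efficiency cannot. Our results concern an ideal film. Propagation loss, thickness variations and edge coupling will set the dimension reachable in an experiment, and remain to be assessed. Since the pattern for a lossless medium and the target $I/\sqrt N$ is simply the conjugate transpose of the measured TM, no iterative design is needed, which should help in following a medium that changes with time.

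\begin{thebibliography}{99}

\bibitem{defienne} H. Defienne, M. Reichert, and J. W. Fleischer, Adaptive quantum optics with spatially entangled photon pairs, Phys. Rev. Lett. \textbf{121}, 233601 (2018).

\bibitem{devaux} F. Devaux, A. Mosset, S. M. Popoff, and E. Lantz, Restoring and tailoring very high dimensional spatial entanglement of a biphoton state transmitted through a scattering medium, arXiv:2206.00299 (2022).

\bibitem{courme} B. Courme, P. Cameron, D. Faccio, S. Gigan, and H. Defienne, Manipulation and certification of high-dimensional entanglement through a scattering medium, PRX Quantum \textbf{4}, 010308 (2023).

\bibitem{beacon} R. Shekel, O. Lib, and Y. Bromberg, Shaping entangled photons through thick scattering media using an advanced wave beacon, arXiv:2403.18324 (2024).

\bibitem{bounds} R. Shekel, S. M. Popoff, and Y. Bromberg, Fundamental bounds of wavefront shaping of spatially entangled photons, arXiv:2505.02221 (2025).

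\bibitem{valencia} N. Herrera Valencia, S. Goel, W. McCutcheon, H. Defienne, and M. Malik, Unscrambling entanglement through a complex medium, Nat. Phys. \textbf{16}, 1112 (2020).

\bibitem{trouyet} Y. Trouyet, N. Gounden, P. Ornelas, P. Cameron, A. Forbes, and H. Defienne, Nonlocal wavefront shaping through complex media, arXiv:2609.01017 (2026).

\bibitem{goel} S. Goel \emph{et al.}, Inverse design of high-dimensional quantum optical circuits in a complex medium, Nat. Phys. \textbf{20}, 232 (2024); arXiv:2204.00578.

\bibitem{sureka} M. Sureka, I. Ozer, W. He, M. R. Grace, C. Cui, and S. Guha, Programmable pixel-mode linear interferometers using multi-plane light conversion, arXiv:2603.15836 (2026).

\bibitem{girouard} V. Girouard and N. Quesada, Near-optimal decomposition of unitary matrices using phase masks and the discrete Fourier transform, arXiv:2508.20010 (2025).

\bibitem{lib} O. Lib, G. Hasson, and Y. Bromberg, Real-time shaping of entangled photons by classical control and feedback, Sci. Adv. \textbf{6}, eabb6298 (2020).

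\bibitem{boucher} P. Boucher, H. Defienne, and S. Gigan, Engineering spatial correlations of entangled photon pairs by pump beam shaping, Opt. Lett. \textbf{46}, 4200 (2021).

\bibitem{krenn} M. Krenn, A. Hochrainer, M. Lahiri, and A. Zeilinger, Entanglement by path identity, Phys. Rev. Lett. \textbf{118}, 080401 (2017).

\bibitem{titchener} J. G. Titchener, A. S. Solntsev, and A. A. Sukhorukov, Generation of photons with all-optically reconfigurable entanglement in integrated nonlinear waveguides, Phys. Rev. A \textbf{92}, 033819 (2015); arXiv:1411.0448.

\bibitem{derossi} A. De Rossi and V. Berger, Counterpropagating twin photons by parametric fluorescence, Phys. Rev. Lett. \textbf{88}, 043901 (2002).

\bibitem{booth} M. C. Booth \emph{et al.}, Counter-propagating entangled photons from a waveguide with periodic nonlinearity, Phys. Rev. A \textbf{66}, 023815 (2002).

\bibitem{lanco} L. Lanco \emph{et al.}, Semiconductor waveguide source of counterpropagating twin photons, Phys. Rev. Lett. \textbf{97}, 173901 (2006).

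\bibitem{walton} Z. D. Walton, A. V. Sergienko, B. E. A. Saleh, and M. C. Teich, Generation of polarization-entangled photon pairs with arbitrary joint spectrum, Phys. Rev. A \textbf{70}, 052317 (2004).

\bibitem{perina} J. Pe\v{r}ina Jr., Quantum properties of counter-propagating two-photon states generated in a planar waveguide, arXiv:0711.2025 (2007).

\bibitem{popoff} S. M. Popoff \emph{et al.}, Measuring the transmission matrix in optics, Phys. Rev. Lett. \textbf{104}, 100601 (2010).

\bibitem{hom} C. K. Hong, Z. Y. Ou, and L. Mandel, Measurement of subpicosecond time intervals between two photons by interference, Phys. Rev. Lett. \textbf{59}, 2044 (1987).

\bibitem{vellekoop} I. M. Vellekoop and A. P. Mosk, Focusing coherent light through opaque strongly scattering media, Opt. Lett. \textbf{32}, 2309 (2007).

\bibitem{liyau} P. Li and S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, Commun. Math. Phys. \textbf{88}, 309 (1983).

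\end{thebibliography}

\end{document}
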